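\documentclass[aps,english,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{babel}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\cD{{\cal D}}
\newcommand\cA{{\cal A}}
\newcommand\cO{{\cal O}}
\newcommand\cC{{\cal C}}
\newcommand\Cb{\overline{{\cal C}}}

\begin{document}

\title{Entropy and Thermalization in Krylov Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The infinite time average of Krylov complexity has been proposed as a probe of
weak and strong thermalization, and linked numerically to the inverse
participation ratio. We prove that it is instead given by $e^{S_{1/2}}$, where
$S_{1/2}$ is the R\'enyi entropy of order $1/2$ of the diagonal ensemble, up to
a logarithm of the dimension and an explicit measure of level clustering. We
also prove an upper bound that holds at every time and for every spectrum. In
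the mixed-field Ising chain it keeps the complexity of any product state with
nonzero energy density exponentially below the Hilbert space dimension, far
beyond the Heisenberg time. Under stated assumptions on overlaps and gaps the
bound gives the exact exponent, which exceeds the thermal entropy $S_{th}$.
Finally, given eigenstate thermalization, the remainder in the Krylov
thermalization hypothesis has size $e^{-S_{th}/2}$ in the block explored by the
dynamics, and is not set by the Krylov dimension.
\end{abstract}

\maketitle

\section{Introduction}

An isolated quantum system evolves unitarily, yet its local observables often
settle at thermal values. The eigenstate thermalization hypothesis (ETH)
accounts for these values \cite{Deutsch,Srednicki}, but the way they are
approached depends on the initial state. The standard example is the chain
\be\label{Ising}
H=-J\sum_{i=1}^{N-1}\sigma^z_i\sigma^z_{i+1}
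-\sum_{i=1}^N(g\sigma^x_i+h\sigma^z_i),
\ee
with nonzero couplings, prepared in a product state such as
\be\label{initial}
|\theta,\phi\rangle=\Big(\cos\tfrac\theta2\,|{\uparrow}\rangle
+e^{i\phi}\sin\tfrac\theta2\,|{\downarrow}\rangle\Big)^{\otimes N}.
\ee
Some of these states relax quickly (strong thermalization) and others keep
oscillating (weak thermalization) \cite{Banuls}. Strong thermalization is seen
near $\beta=0$, where $\beta$ is the inverse temperature of the Gibbs state
with the same energy $E$. This is the ring on which the energy density
\be
\epsilon_0=\frac EN=-J\cos^2\theta-h\cos\theta-g\sin\theta\cos\phi+O(N^{-1})
\ee
vanishes.

Alishahiha and Vasli \cite{AV} studied this problem in the Krylov basis
$\{|n\rangle\}$ and made two proposals. The first is the Krylov thermalization
hypothesis (KTH),
\be\label{KTH}
\langle n|\cO|m\rangle=\langle n|f(H)|m\rangle
+\cD_\psi^{-1/2}f_\cO\,\zeta_{nm},
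\ee
where $f$ is the microcanonical average of the observable $\cO$, $\cD_\psi$ is
the Krylov dimension, $f_\cO$ is a smooth envelope and $\zeta_{nm}$ is noise of
unit variance. The second is that the infinite time average $\Cb$ of Krylov
complexity \cite{Parker,BCMW} probes the nature of thermalization. For about
ten spins they found that $\Cb$ is largest on the ring and follows the inverse
participation ratio (IPR).

The dependence of $\Cb$ on the initial state has also been studied in
\cite{Scialchi,Sreeram}, and \cite{Sreeram} reports a monotonic dependence on
the IPR. An approximate plateau for thermofield double states was derived from
the density of states in \cite{BMNW}, where it was seen to differ from the
exponential of the entropy. Numerical work has found an anomalous exponent for
$\Cb$ in localized chains \cite{Pain}, and broad stationary tails around compact
cores in the chain \eqref{Ising} \cite{Cores}. The closest rigorous result is
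due to Lucas and Vikram \cite{LV}. For the seed with equal weights on all
levels, they prove that an eigenstate near the spectral edge is almost
contained in an initial part of the Krylov chain. Its length is controlled by
the number of edge levels times a logarithmic potential of their spacings.

In this article we determine $\Cb$ for an arbitrary seed. With $p_\alpha$ the
weights of the seed on the energy levels, let $S_s=(1-s)^{-1}\ln\sum_\alpha
p_\alpha^s$. Our main result is
\be\label{main}
\frac{e^{S_{1/2}}}{1+\ln\cD}-1\;\le\;\Cb\;\le\;
(1+\pi\kappa\ln\cD)\,e^{S_{1/2}} .
\ee
Here $\cD$ is the dimension of the Hilbert space, and $\kappa$, defined in
\eqref{kappa}, measures level clustering. The IPR is $e^{S_2}$ and in general
has a different exponent. We also obtain a bound at finite times that needs no
information about level spacings, and a formula for $\ln\Cb$ in terms of
temperature.

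Section~\ref{sec2} shows which part of the Krylov chain the state explores and
corrects the remainder in \eqref{KTH}. Section~\ref{sec3} proves \eqref{main}
and relates it to $\beta$ and to the IPR. Section~\ref{sec4} separates what is
unconditional from what is assumed.

\section{Krylov basis and thermalization}\label{sec2}

Let the spectrum of $H$ lie in an interval of length $W$. Write the normalized
initial state as
\be
|\psi_0\rangle=\sum_{\alpha=1}^{\cD_\psi}\sqrt{p_\alpha}\,|E_\alpha\rangle,
\qquad p_\alpha>0,
\ee
where $|E_\alpha\rangle$ is the normalized projection of $|\psi_0\rangle$ on an
eigenspace and $\cD_\psi\ge2$. We call the distinct numbers $E_\alpha$ the
levels, and denote their smallest spacing by $\delta$.

Orthonormalizing the vectors $H^n|\psi_0\rangle$ gives the Krylov basis. Let
$\Pi_n$ project on the span of $|0\rangle,\dots,|n-1\rangle$. This span
consists of the vectors $P(H)|\psi_0\rangle$ with $P$ a polynomial of degree
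below $n$. The probability outside it is therefore
\begin{align}
T_n(t)&=\|(1-\Pi_n)e^{-iHt}\psi_0\|^2\nonumber\\
&=\min_{\deg P<n}\sum_\alpha p_\alpha|e^{-iE_\alpha t}-P(E_\alpha)|^2,
\label{var}
\end{align}
and the Krylov complexity is
\be\label{Ct}
\cC(t)=\sum_n n\,|\langle n|\psi(t)\rangle|^2=\sum_{n=1}^{\cD_\psi-1}T_n(t).
\ee
Variational formulas like \eqref{var} are standard for orthogonal polynomials
\cite{Simon}. Every trial polynomial gives an upper bound, and we begin by
constructing one.

Fix an integer $w\ge1$ and set $r=W/w$. Let $\cA$ be a nonempty set of levels,
and let ${\cal B}$ be the set of the $M$ levels at distance less than $r$ from
$\cA$. Consider a function $F$ on the levels with $|F|\le1$, whose divided
differences of order $k$ are bounded by $\tau^k/k!$. For $F=e^{-iEt}$ one may
take $\tau=|t|$, by the Hermite--Genocchi formula. For any $F$ one may take
$\tau=2/\delta$, by induction on $k$, because $k+1$ levels span at least
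$k\delta$.

Let $P_0$ interpolate $F$ on ${\cal B}$ with degree at most $M-1$. On the whole
spectral interval Newton's formula gives
\be\label{Newton}
|P_0|\le\sum_{k<M}\frac{(W\tau)^k}{k!}\le(1+W\tau)^{M-1}.
\ee
The time enters only through this bound, so it will cost only a logarithm.

Next we cut $P_0$ off away from $\cA$, by combining Jackson's theorem with
amplification as in \cite{DGJSV}. The theorem states that a $1/r$-Lipschitz
function on an interval of length $W$ is within $\pi W/(4r(k+1))$ of a real
polynomial of degree at most $k$ \cite{Cheney}. Apply it to
$\max\{0,1-{\rm dist}(x,\cA)/r\}$ with $k=\lfloor\pi w\rfloor$, so that the
error is below $1/4$. Adding $1/4$ and multiplying by $2/3$ gives a polynomial
$y(x)\in[0,1]$. It satisfies $y\ge2/3$ on $\cA$, and $y\le1/3$ at distance $r$
or more from $\cA$. Put
\be
\chi=\sum_{j\ge\ell/2}\binom\ell j y^j(1-y)^{\ell-j}\in[0,1].
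\ee
Hoeffding's inequality bounds the probability that the mean of $\ell$
independent bits deviates from its expectation by $1/6$ or more, in a given
direction, by $e^{-\ell/18}$ \cite{Hoeffding}. Hence $1-\chi\le e^{-\ell/18}$
on $\cA$, and $\chi\le e^{-\ell/18}$ on the levels outside ${\cal B}$.

For $0<\xi<1$ choose $\ell=\lceil18\ln[(1+W\tau)^{M-1}/\xi]\rceil$ and
$P=\chi P_0$. On ${\cal B}$ we have $F-P=(1-\chi)F$, and on the other levels
$|P|\le\xi$ by \eqref{Newton}. Also $\deg P\le M-1+\pi w\ell$. Since
$18\pi+\pi/\ln2<64$, we have found a polynomial with
\begin{align}
&|F-P|\le\xi\ \text{ on }\cA,\qquad |F-P|\le|F|+\xi\ \text{ elsewhere},
\nonumber\\
&\deg P<64w\,[M\ln(2+W\tau)+\ln(1/\xi)].\label{interp}
\end{align}
Resolving nearby levels at a cost proportional to their number is also the
mechanism behind \cite{LV}. What we need in addition is that $\cA$ and the
weights are arbitrary, and that $\delta$ can be traded for $t$.

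To apply this, let $\nu_\alpha$ be the number of levels within $2r$ of
$E_\alpha$, itself included, and define
\be\label{Lambda}
\Lambda=64w^2\ln[\cD(2+W\tau)],\qquad \tau=\min(|t|,2/\delta).
\ee
Take $\cA=\{\alpha:\nu_\alpha\le n/\Lambda\}$. Divide the spectral interval into
$w$ cells of length $r$. If a cell contains $E_\alpha\in\cA$, all levels within
$r$ of that cell are counted by $\nu_\alpha$. Thus $M\le wn/\Lambda$. If $\cA$
is nonempty then $n\ge\Lambda$, and \eqref{interp} with $\xi=1/\cD$ gives
$\deg P<n$. Substitution in \eqref{var} yields
\be\label{tail}
T_n(t)\le\sum_{\alpha:\,\Lambda\nu_\alpha>n}p_\alpha+\frac3\cD ,
\ee
which is trivial if $\cA$ is empty. Summing over $n$, we find that for every
Hamiltonian, every initial state and every time
\be\label{alltime}
\cC(t)\le3+\Lambda\sum_\alpha p_\alpha\nu_\alpha .
\ee
We write $\Lambda_\infty$ for $\Lambda$ at $\tau=2/\delta$. With this value both
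bounds hold uniformly in time.

The level count is controlled by $Z(\lambda)={\rm Tr}\,e^{-\lambda H}$. Each
level counted by $\nu_\alpha$ contributes at least $e^{-2r|\lambda|}$ to
$e^{\lambda E_\alpha}Z(\lambda)$, so for all real $\lambda$
\be\label{count}
\nu_\alpha\le e^{2r|\lambda|}e^{\lambda E_\alpha}Z(\lambda).
\ee

Now consider any chain $H=\sum_{i=1}^NH_i$ of spins $1/2$, with $H_i$ traceless,
supported on sites $i,i+1$ (on site $N$ for $i=N$), and $\|H_i\|\le\gamma$. For
\eqref{Ising} one has $\gamma^2=g^2+(|J|+|h|)^2$. We take $W=2N\gamma$ and
$w=N$, so that
\be
r=2\gamma,\qquad \Lambda\le64N^2[N+\ln(2+2N\gamma|t|)].
\ee
Thus $\Lambda=e^{o(N)}$ whenever $\ln(2+|t|)=e^{o(N)}$. This range extends far
beyond the Heisenberg time.

In a product state only neighboring $H_i$ are correlated, so the energy
variance $Nv_0$ has $v_0\le3\gamma^2$. By Chebyshev's inequality the shell
$|E_\alpha-E|\le N^{2/3}$ carries all but $v_0N^{-1/3}$ of the weight. Let
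$S_{th}=\ln Z(\beta)+\beta E$ be the thermal entropy. Using \eqref{count} with
$\lambda=\beta$ in \eqref{tail} gives
\begin{align}
&T_n(t)\le v_0N^{-1/3}+3\cdot2^{-N}\nonumber\\
&\text{for all }\ n\ge\Lambda\,e^{S_{th}+|\beta|(N^{2/3}+4\gamma)}.
\label{confine}
\end{align}
At bounded $\beta$ the state therefore stays within the first
$e^{S_{th}+o(N)}$ Krylov vectors throughout this range of times. Replacing
$\cO$ by $\Pi_n\cO\Pi_n$ changes $\langle\cO(t)\rangle$ by at most
$2\|\cO\|\sqrt{T_n(t)}$. Thermalization is decided by this block alone.

We can now find the size of the remainder $R=\cO-f(H)$ in such a block, for any
function $f$. Let $\cA$ be the shell above, with $\Omega$ levels, projector
$\Pi_\cA$ and smallest weight $p_{\min}$. Apply \eqref{interp} to the indicator
function of one level of $\cA$, with $\tau=2/\delta$ and
$\xi=\sqrt{p_{\min}}/\cD$. Then $|F-P|\le\xi$ on all levels. Hence
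$\|(1-\Pi_n)|E_\alpha\rangle\|\le1/\cD$ for every $\alpha\in\cA$, if $n$ is the
smaller of $\cD_\psi$ and
\be
\Big\lceil64N\Big[M\ln\Big(2+\frac{2W}\delta\Big)
+\ln\frac{\cD}{\sqrt{p_{\min}}}\Big]\Big\rceil .
\ee
In Hilbert--Schmidt norm this gives $\|(1-\Pi_n)\Pi_\cA\|_2\le\cD^{-1/2}$.
Inserting $\Pi_n$ on each side of $R$ in turn, we obtain
\be
\|\Pi_\cA R\Pi_\cA\|_2\le\|\Pi_nR\Pi_n\|_2+2\|R\|\cD^{-1/2}.
\ee
Since $f(H)$ is diagonal in energy, the left side is at least
$\Gamma\sqrt\Omega$, where
\be
\Gamma^2=\frac1\Omega\sum_{\alpha\ne\alpha'\in\cA}
|\langle E_\alpha|\cO|E_{\alpha'}\rangle|^2 .
\ee
Also $\|\Pi_nR\Pi_n\|_2\le\sqrt n\,\|R\|$. The root mean square of the $n^2$
Krylov matrix elements of $R$ in the block thus obeys
\be\label{rms}
\frac{\Gamma\sqrt\Omega-2\|R\|\cD^{-1/2}}n\le R_{\rm rms}\le
\frac{\|R\|}{\sqrt n}.
\ee

This inequality involves no assumption. To evaluate it, take the setting of
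\cite{AV}. The state overlaps a thermal number of levels,
$\Omega=e^{S_{th}-o(N)}$, and the off-diagonal ETH gives $\Gamma\ge e^{-o(N)}$.
Suppose also that $\|R\|$, $\ln(1/\delta)$ and $\ln(1/p_{\min})$ are at most
$e^{o(N)}$. The argument for \eqref{count} gives $M\le e^{S_{th}+o(N)}$, and
therefore
\be\label{newKTH}
n=e^{S_{th}+o(N)},\qquad R_{\rm rms}=e^{-S_{th}/2+o(N)} .
\ee
If $\cD_\psi=2^{N-o(N)}$ and $\epsilon_0$ stays away from zero, this is
exponentially larger than $\cD_\psi^{-1/2}$. The ansatz \eqref{KTH} with a
subexponential envelope is then incompatible with ETH. Its prefactor must be
set by the size of the explored block.

\section{Krylov complexity and nature of thermalization}\label{sec3}

Equation \eqref{confine} locates most of the probability. The complexity is a
mean over an exponentially long chain, so it can be dominated by the small part
that lies further out. We now compute this mean.

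\subsection{Infinite time average of complexity}

Since the levels are distinct, the time averaged occupation of site $n$ is
\be
Q_n=\sum_\alpha p_\alpha|\langle n|E_\alpha\rangle|^2 .
\ee
We treat the moments $\Cb_q=\sum_nn^qQ_n$ for $0<q\le1$ together, with
$\Cb=\Cb_1$. Set $s=1/(1+q)$ and $L=1+\ln\cD$.

The lower bound is Arikan's inequality for guessing moments \cite{Arikan},
combined with concavity. The matrix $|\langle n|E_\alpha\rangle|^2$ is doubly
stochastic, so $\sum_\alpha p_\alpha^s\le\sum_nQ_n^s$. H\"older's inequality
gives
\be
\sum_nQ_n^s\le\Big[\sum_n(n+1)^qQ_n\Big]^s
\Big[\sum_n\frac1{n+1}\Big]^{1-s}.
\ee
The first bracket is at most $\Cb_q+1$ and the second is at most $L$. Hence
\be\label{lower}
\Cb_q+1\ge L^{-q}e^{qS_s}.
\ee

This argument works in any ordered basis of the Krylov space. The substance of
\eqref{main} is that the Krylov basis nearly attains it, although it is built
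without sorting the weights.

For the upper bound, let $k_n$ be the largest odd integer not exceeding $n$,
and define
\be
G_n(x)=\frac{\sin(k_n\arcsin(x/W))}{k_nx/W}.
\ee
This is a polynomial of degree $k_n-1<n$. It satisfies $G_n(0)=1$ and
\be
|G_n(x)|\le\min\Big(1,\frac W{k_n|x|}\Big),\qquad|x|\le W.
\ee
The time average of $T_n$ is
$\overline T_n=\sum_\alpha p_\alpha\|(1-\Pi_n)|E_\alpha\rangle\|^2$. Approximate
$|E_\alpha\rangle$ either by zero or by
$p_\alpha^{-1/2}G_n(H-E_\alpha)|\psi_0\rangle$, whichever is better. With
$x_{\alpha\alpha'}=|E_\alpha-E_{\alpha'}|$ this gives
\be\label{Tbar}
\overline T_n\le\sum_\alpha\min\Big(p_\alpha,
\sum_{\alpha'\ne\alpha}p_{\alpha'}G_n(x_{\alpha\alpha'})^2\Big).
\ee

Use $\min(a,\sum b_j)\le\sum\min(a,b_j)$ for nonnegative numbers, and sum over
$n$ for a fixed ordered pair $\alpha\ne\alpha'$. Each odd $k$ occurs at most
twice. Writing $a=\sqrt{p_{\alpha'}/p_\alpha}\,W/x_{\alpha\alpha'}$, the pair
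contributes at most
\begin{align}
2p_\alpha\sum_{k\ {\rm odd}}\min\Big(1,\frac{a^2}{k^2}\Big)
&\le4p_\alpha\sum_{k\ {\rm odd}}\frac{a^2}{a^2+k^2}\nonumber\\
&=\pi p_\alpha a\tanh\frac{\pi a}2\le\pi p_\alpha a .
\end{align}
It also contributes at most $\cD\min(p_\alpha,p_{\alpha'})$. For every spectrum
we conclude that
\be\label{pair}
\Cb\le\sum_{\alpha\ne\alpha'}\sqrt{p_\alpha p_{\alpha'}}\,
\min\Big(\cD,\frac{\pi W}{|E_\alpha-E_{\alpha'}|}\Big).
\ee

Now draw $\alpha$ and $\alpha'$ independently, with probabilities proportional
to $p_\alpha^s$. Let $\kappa_s$ be any constant such that
\be\label{kappa}
{\rm Prob}(\alpha\ne\alpha',\ x_{\alpha\alpha'}<x)\le\kappa_s\frac xW
\quad\text{for all }x>0,
\ee
and put $\kappa=\kappa_{1/2}$. The condition bounds the pair density of the
levels and does not require level repulsion. For $s=1/2$, the right side of
\eqref{pair} equals
\be
e^{S_{1/2}}\int_0^{\cD}{\rm Prob}\Big(\alpha\ne\alpha',\
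x_{\alpha\alpha'}<\frac{\pi W}y\Big)\,dy .
\ee
Bound the integrand by $1$ for $y<1$ and by $\pi\kappa/y$ for $y>1$. Together
with \eqref{lower} at $q=1$, this proves \eqref{main}. In particular
\be\label{law}
\ln(\Cb+1)=S_{1/2}+o(N)\qquad\text{if }\ \kappa\le e^{o(N)} .
\ee

The lower moments follow from the same estimate. In \eqref{Tbar} use
$\min(a,b)\le a^sb^{1-s}$, then $(\sum b_j)^s\le\sum b_j^s$, and then concavity
of the $q$th power. The result is
\be
\overline T_n\le e^{qS_s}\,\Big(\mathbb E\big[1_{\alpha\ne\alpha'}
|G_n(x_{\alpha\alpha'})|^{2s}\big]\Big)^q,
\ee
with the expectation taken as in \eqref{kappa}. For $q<1$ this expectation is
at most
\be
\frac{\kappa_s}{k_n}\int_0^1y^{-1/(2s)}dy\le\frac{4\kappa_s}{(1-q)n}.
\ee
Since $\Cb_q=\sum_{n\ge1}[n^q-(n-1)^q]\overline T_n$ and the bracket is at most
$n^{q-1}$, we get
\be
L^{-q}e^{qS_s}-1\le\Cb_q\le L\Big(\frac{4\kappa_s}{1-q}\Big)^qe^{qS_s}.
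\ee
The stationary Krylov profile thus encodes the R\'enyi entropies of all orders
$1/2\le s<1$.

If the levels are random while $W$ and the weights are fixed, the probability
in \eqref{kappa} may include the disorder. The upper bounds then hold on
average, and by Markov's inequality they hold up to a factor $N$ with
probability at least $1-1/N$. For example, take any $H$ and shift its levels
independently and uniformly over a range $\Delta_0$, including this range in
$W$. Then $\kappa=2W/\Delta_0$ is admissible. So \eqref{law} holds with high
probability after such a perturbation of \eqref{Ising}, even with
$\Delta_0=N^{-c}$ for any fixed $c$. A local example is given in
Sec.~\ref{ipr}.

Some control of clustering is necessary. The last Krylov vector is orthogonal
to $P(H)|\psi_0\rangle$ for all $\deg P\le\cD_\psi-2$, so its components are
proportional to
$[\sqrt{p_\alpha}\prod_{\alpha'\ne\alpha}(E_\alpha-E_{\alpha'})]^{-1}$. Let two
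levels of equal weight $p$ approach each other, with everything else fixed.
That vector concentrates on them, and $Q_{\cD_\psi-1}\to p$. For $p$ near $1/2$,
$\Cb$ is then of order $\cD_\psi$ while $e^{S_{1/2}}$ is near $2$. By
\eqref{alltime}, the effect of such a doublet can build up only logarithmically
in time.

\subsection{Effective inverse temperature}

There is a second route to the exponent, which avoids $\kappa$. Define the
convex function
\be
\Phi(\lambda)=\ln Z(\lambda)+\ln\langle\psi_0|e^{\lambda H}|\psi_0\rangle .
\ee
Equations \eqref{alltime} and \eqref{count} give, for every real $\lambda$,
\be\label{thermo}
\cC(t)\le3+\Lambda\,e^{2r|\lambda|}\,e^{\Phi(\lambda)} .
\ee

As a first application, take a nondegenerate $H$ and
$p_\alpha=e^{-\beta E_\alpha}/Z(\beta)$. These are the weights of the
thermofield double state evolved on one side. Here $S_{1/2}=\Phi(\beta/2)$, so
\eqref{lower} and \eqref{thermo} match:
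\be\label{TFD}
\frac1L\frac{Z(\beta/2)^2}{Z(\beta)}-1\le\Cb\le
3+\Lambda_\infty e^{r|\beta|}\frac{Z(\beta/2)^2}{Z(\beta)} .
\ee
For a chain at any fixed temperature, the plateau is therefore
$Z(\beta/2)^2/Z(\beta)$ up to a factor polynomial in $N$ and $\ln(1/\delta)$.
This gives a rigorous form to the departure from $e^{S_{th}}$ noticed in
\cite{BMNW}.

For product states we need an estimate of $\Phi$. Estimates of this kind are
known from cluster expansions \cite{Kuwahara,Wild}, and we give a short version
with explicit constants. Let $\omega$ be a pure or mixed product state, and let
$V_i=H_i-\omega(H_i)$ with $\|V_i\|\le u$. Define
\be
\Xi_k=\omega\big(e^{\lambda(V_1+\dots+V_k)}\big),\quad x=|\lambda|u,\quad
y=e^x-1 .
\ee
Expand the exponential, and let $z(X)$ collect the terms whose set of indices
is exactly $X$. Different maximal runs of consecutive indices act on disjoint
sites, so $z(X)$ factorizes over these runs. A run of length $\ell$ has
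$|z|\le y^\ell$. For $\ell=1$ this improves to $y-x$, because $\omega(V_i)=0$.
There are at most $N$ runs of each length. For $x\le1/4$ it follows that
\be\label{cluster}
|\Xi_N|\le\exp\Big[N\Big(y-x+\frac{y^2}{1-y}\Big)\Big]\le e^{5Nx^2/2}.
\ee

Apply this to the normalized trace with $u=\gamma$, and to $|\psi_0\rangle$
with $u=2\gamma$. For real $|\lambda|\le1/(8\gamma)$ we get
\be
\Phi(\lambda)\le N\big(\ln2+\lambda\epsilon_0+\tfrac{25}2\gamma^2\lambda^2\big).
\ee
The choice $\lambda=-\epsilon_0/(25\gamma^2)$ is allowed because
$|\epsilon_0|\le\gamma$. For every product state and every time, \eqref{thermo}
then gives
\be\label{Isingbound}
\cC(t)\le3+2\Lambda\,2^N\exp\Big(-\frac{N\epsilon_0^2}{50\gamma^2}\Big).
\ee
This proves that the complexity is exponentially suppressed away from the ring
$\beta=0$, for all times with $\ln(2+|t|)=e^{o(N)}$ and with no assumption of
chaos.

To find the exact exponent we expand $\Phi$. Separating the run that contains
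the index $k$ gives
\be
\Xi_k=\Xi_{k-1}+\sum_{\ell=1}^kz(\{k-\ell+1,\dots,k\})\,\Xi_{k-\ell-1},
\ee
with $\Xi_0=\Xi_{-1}=1$. For complex $|\lambda|\le1/(14\gamma)$ we have
$y\le1/6$, and induction gives
$|\Xi_k/\Xi_{k-1}-1|\le\sum_{\ell\ge1}(2y)^\ell\le1/2$. So $\ln\Xi_N$ is
analytic in this disk and bounded by $N\ln2$. Cauchy's estimate now gives,
uniformly in $N$,
\be
\Phi(\lambda)/N=\ln2+\lambda\epsilon_0+\tfrac12(v_\infty+v_0)\lambda^2
+O(\lambda^3),
\ee
where $Nv_\infty=2^{-N}{\rm Tr}H^2$. For \eqref{Ising} and \eqref{initial}, up
to $O(1/N)$ and with $B=h+2J\cos\theta$,
\begin{align}
v_\infty&=J^2+g^2+h^2,\\
v_0&=g^2+B^2-(g\sin\theta\cos\phi+B\cos\theta)^2+J^2\sin^4\theta .\nonumber
\end{align}
The last term of $v_0$ comes from flipping two neighboring spins of
\eqref{initial}, and the others from flipping one. Both quantities are
positive.

Let $|\epsilon_0|$ be below a small threshold independent of $N$. By convexity
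$\Phi$ has its minimum $\Phi_*$ at a point $\lambda_*$ well inside the disk,
and $\Delta^2=\Phi''(\lambda_*)=O(N)$. The same expansion applies to
$S_{th}=\min_\lambda[\ln Z(\lambda)+\lambda E]$. We find
$\beta=-\epsilon_0/v_\infty+O(\epsilon_0^2)$ and
\begin{align}
\Phi_*/N&=\ln2-\frac{v_\infty^2}{2(v_\infty+v_0)}\beta^2+O(\beta^3),
\label{Phistar}\\
S_{th}/N&=\ln2-\frac{v_\infty}2\beta^2+O(\beta^3).\label{Sth}
\end{align}

It remains to bound $\Cb$ from below. Consider the Gibbs distribution at
$\lambda_*$ and the distribution proportional to
$p_\alpha e^{\lambda_*E_\alpha}$. They have the same mean $E_*$, since
$\Phi'(\lambda_*)=0$, and their variances add up to $\Delta^2$. Each gives
probability at least $3/4$ to the window $I=[E_*-2\Delta,E_*+2\Delta]$. Let
$\Omega_I$ be the number of eigenvalues of $H$ in $I$, with multiplicity, and
let $p_I=\sum_{E_\alpha\in I}p_\alpha$. Then
\begin{align}
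\Omega_I&\ge\tfrac34Z(\lambda_*)\,e^{\lambda_*E_*-2|\lambda_*|\Delta},
\nonumber\\
p_I&\ge\tfrac34\langle\psi_0|e^{\lambda_*H}|\psi_0\rangle\,
e^{-\lambda_*E_*-2|\lambda_*|\Delta}.
\end{align}
Measure how evenly the state is spread over this window by
\be\label{eta}
\eta=\frac{\big(\sum_{E_\alpha\in I}\sqrt{p_\alpha}\big)^2}{\Omega_I\,p_I}\le1 .
\ee
Since $e^{S_{1/2}}\ge\eta\,\Omega_Ip_I$, the bounds \eqref{lower} and
\eqref{thermo} give
\be\label{sandwich}
\frac{9\eta}{16L}e^{\Phi_*-4|\lambda_*|\Delta}-1\le\Cb\le
3+\Lambda_\infty e^{2r|\lambda_*|}e^{\Phi_*}.
\ee

In a chaotic chain the overlaps within a symmetry sector are expected to be a
smooth envelope times Gaussian fluctuations, which would give
$\eta=e^{-o(N)}$. We assume this value of $\eta$, together with
$\ln(1/\delta)\le e^{o(N)}$. Then \eqref{sandwich} becomes
\be\label{exponent}
\ln\Cb=\min_\lambda\Big[\ln Z(\lambda)
+\ln\langle\psi_0|e^{\lambda H}|\psi_0\rangle\Big]+o(N).
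\ee

With \eqref{Phistar}, this explains the pattern found in \cite{AV} near the
ring. The exponent equals $\ln2$ on the ring and falls quadratically in
$\beta$, with a curvature that also depends on the energy variance of the
state. Since $v_0>0$, it strictly exceeds $S_{th}/N$ at small nonzero $\beta$.
Comparison with \eqref{confine} shows that $\Cb$ is then dominated by a
vanishing fraction of the probability.

\subsection{Inverse participation ratio}\label{ipr}

Following \cite{AV}, the IPR is $(\sum_\alpha p_\alpha^2)^{-1}=e^{S_2}$. For
nondegenerate energy gaps, the temporal variance of $\langle\cO(t)\rangle$ is
at most $\|\cO\|^2e^{-S_2}$ \cite{Reimann,Short}. Since $S_{1/2}\ge S_2$,
equation \eqref{lower} proves one half of the observed correlation:
\be
\Cb+1\ge{\rm IPR}/L .
\ee

The converse fails, and the two quantities can even rank product states in
opposite orders. Set $g=0$ in \eqref{Ising}, and replace $h$ by independent
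fields $h_i$ uniform on $[-h,h]$. The eigenstates are the spin configurations,
and the spectrum is almost surely simple. Two different configurations have
energy difference $\pm2h_i$ plus terms independent of $h_i$, for some $i$. The
density of this difference is at most $1/(4h)$. With $W=2N(|J|+h)$, the
disorder averaged condition \eqref{kappa} therefore holds with
$\kappa=N(1+|J|/h)$.

For a product state with polar angles $\theta_i\in[0,\pi]$ the sums over
configurations factorize. With probability at least $1-1/N$, and up to factors
polynomial in $N$ in the first relation,
\be
\Cb+1\simeq\prod_i(1+\sin\theta_i),\qquad
{\rm IPR}=\prod_i\frac1{1-\frac12\sin^2\theta_i}.
\ee
If all $\theta_i=\pi/6$, these are $(3/2)^N$ and $(8/7)^N$. If half of the
angles are $\pi/2$ and the others vanish, both are $2^{N/2}$. The first state
has exponentially larger complexity and exponentially smaller IPR than the
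second. So the monotonic relation seen in \cite{AV,Sreeram} is not a general
law. The same proof applies to any fixed diagonal interaction of polynomial
norm added to the random fields, and to any fixed initial state. In these
models of localization it identifies the exponent of $\Cb$, the quantity
measured numerically in \cite{Pain}, as a R\'enyi dimension of order $1/2$.

Large complexity also does not force small oscillations. Take any $H$ with
nondegenerate levels and gaps. Put weight $1/4$ on each of two eigenstates and
spread the remaining half evenly over the others. Then
$\Cb+1\ge(\cD-2)/(2L)$, which is the largest possible exponent. Yet
$\langle\cO(t)\rangle$ keeps an undamped component of amplitude
$|\langle E_1|\cO|E_2\rangle|/2$.

\section{Discussions}\label{sec4}

We have found that three different entropies govern the late time state. The
R\'enyi entropy $S_2$ bounds temporal fluctuations. The thermal entropy bounds
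the part of the Krylov chain that carries the probability, and under ETH it
sets the size of the KTH remainder there. The R\'enyi entropy $S_{1/2}$ sets
the mean complexity. This is why $\Cb$ tracks weak and strong thermalization
for the states \eqref{initial}: it responds to their temperature. It is not a
general measure of damping.

The inequalities \eqref{main}, \eqref{alltime}, \eqref{confine}, \eqref{rms},
\eqref{TFD}, \eqref{Isingbound} and \eqref{sandwich} use no hypothesis of
chaos. Turning the two-sided ones into exponents requires control of $\kappa$,
or of $\delta$ and $\eta$. We proved the bound on $\kappa$ for random diagonal
chains and for randomly shifted levels, while thermofield double states need
only the weak condition on $\delta$. We have not proved these conditions for
the unperturbed nonintegrable chain \eqref{Ising}. For its product states the
suppression \eqref{Isingbound} is unconditional, but \eqref{exponent} and
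\eqref{newKTH} rest on the assumptions stated with them. Equation
\eqref{newKTH} fixes the mean square of the remainder and does not assert that
its entries are random.

The derivations of \eqref{main} and \eqref{alltime} use only the spectral
measure of the seed. They therefore hold for operator Krylov complexity
\cite{Parker} as well, with $H$ replaced by the Liouvillian and the levels by
its frequencies. It would be interesting to evaluate $\kappa$ there, and to
learn whether the factors of $\ln\cD$ can be replaced by constants for chaotic
spectra.

\end{document}
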